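\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sharp Conditions for Homogenization of Parabolic Equations\\ with Large Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with potential $za_\eps V(x/\eps)$, where $V$ is a stationary ergodic field. For $z=i$, $a_\eps=1/\eps$ and $d\geq3$, Gu and Bal proved homogenization in probability under an integrability condition on the covariance, and they expected a random limit whenever that condition fails. We find the almost sure limit at amplitude $1/\eps$ for every locally bounded $V$, in every dimension. The solution homogenizes, up to a phase, if $V$ is a constant plus the divergence of a square integrable stationary field, and it vanishes otherwise. For real potentials we give a necessary and sufficient condition for homogenization. It holds when $V$ is the divergence of a stationary field with $2d$ moments, and this exponent is optimal for $d\geq3$. For general amplitudes, homogenization is equivalent to a L\'evy limit for Brownian motion in random scenery. The expected transition fails: a Gaussian potential homogenizes exactly when its truncated variance is slowly varying, and for every $\alpha\in(0,2)$ a Poisson potential with covariance of order $|x|^{-\alpha}$ has a nontrivial deterministic limit. Finally, we identify all limits at power amplitudes below $1/\eps$ under a variance bound.
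\end{abstract}

\section{Introduction}

A centered random potential that oscillates on a small scale $\eps$ affects diffusion macroscopically only if its amplitude grows as $\eps\to0$. It may leave a deterministic constant in the limiting equation, which is called homogenization, or it may leave a multiplicative noise. This paper gives necessary and sufficient conditions for the homogenization of
\begin{equation}\label{eq:main}
\partial_tu_\eps=\frac12\Delta u_\eps+zV_\eps u_\eps,\qquad V_\eps(x)=a_\eps V(x/\eps),\qquad x\in\R^d,
\end{equation}
where $V$ is real, stationary and ergodic, $a_\eps>0$, and $z\in\mathbb C$.

Our starting point is the work of Gu and Bal \cite{GB16} on the case $z=i$, $a_\eps=1/\eps$, $d\geq3$. They assume that $V$ is centered and square integrable, with a power spectrum satisfying
\begin{equation}\label{eq:KV}
\int_{\R^d}\hat R(\xi)|\xi|^{-2}d\xi<\infty,
\end{equation}
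and prove by the method of Kipnis and Varadhan \cite{KV} that $u_\eps(t,x)$ converges in probability to a deterministic limit \cite[Theorem 2.2]{GB16}. They obtain random limits for certain functionals of Gaussian fields that violate \eqref{eq:KV}, and state the expectation that the limit is random whenever \eqref{eq:KV} fails. Real potentials are left open there. Rates and fluctuations under mixing assumptions are found in \cite{GB16,GB15}, and the elliptic problem is treated in \cite{BZ}. For real Gaussian potentials, Bal \cite{Bal} proved homogenization for short times by a Duhamel expansion. Real mixing potentials in one dimension are studied in \cite{IPP,HPP}.

We first remove the hypotheses of \cite[Theorem 2.2]{GB16} and strengthen its conclusion. Theorem \ref{thm:imag} gives the almost sure limit for every locally bounded potential, with no moment assumption. It shows in particular that the Kipnis--Varadhan condition is necessary for a nonzero limit. For general reversible chains, central limit theorems from a fixed starting point were obtained under stronger spectral conditions in \cite{CP}. A converse to the central limit theorem was recently proved by Brown, Rosenthal and Zhou \cite{BRZ} for integrable observables of irreducible chains; they also use an energy bound for characteristic functions. Their theorem does not cover our setting, since the medium seen from a Brownian particle stays in one orbit and is in general not irreducible. Theorem \ref{thm:real} then treats real and complex $z$, for all times and without mixing.

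We next allow an arbitrary amplitude. Theorem \ref{thm:levy} characterizes homogenization and shows that the possible effective potentials are exponents of stable laws. Theorem \ref{thm:gauss} locates the transition for Gaussian fields, strictly beyond \eqref{eq:KV}. It involves slow variation of the variance, a condition which for general reversible processes does not imply the standard central limit theorem \cite{ZWV}. Theorem \ref{thm:balls} shows that for non-Gaussian fields no power decay of the covariance, however slow, forces a random limit. Theorem \ref{thm:spde} gives a form in which the expectation of \cite{GB16} is correct, and extends \cite[Theorem 2.11]{GB16} to arbitrary limiting noises. Non-Gaussian limits of this kind were obtained for random walk in random scenery in \cite{LN}, and for \eqref{eq:main} with $d=1$, $z=1$ in \cite{Le}.

Several tools are borrowed. The martingale decomposition is that of \cite{KV,GB16}, and sublinearity of the corrector on average is a familiar route to quenched limit theorems \cite{BB}. Oscillating test functions are classical in homogenization \cite{JKO}, as are principal eigenvalue bounds for Feynman--Kac functionals \cite{Sz}. The Poisson potential is the random balls model of \cite{KLNS}. Our analysis of it follows the ideas behind the law of large numbers for the Wiener sausage and Kac's formula for the scattering length \cite{Sp,Kac}.

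Section \ref{sec:results} contains the statements. The results at amplitude $1/\eps$ are proved in Section \ref{sec:one}, those for general amplitudes in Section \ref{sec:general}, and the convergence to an SPDE in Section \ref{sec:spde}. Two elementary estimates are left to the Appendix.

We use the following notation. $B$ is a Brownian motion started at the origin and independent of the medium. We write $\Pb,\E$ for the medium and $\Pb_B,\E_B$ for $B$; the product law is called annealed. The heat kernel and semigroup of $\frac12\Delta$ are $q_t$ and $P_t$. The open ball with center $x$ and radius $r$ is $D(x,r)$, and $D_r=D(0,r)$. For a stationary field $h$ we put $\E\{h\}=\E\{h(0)\}$, $\|h\|^2=\E\{|h|^2\}$ and $h^\eps(x)=h(x/\eps)$. Constants implied by $\les$ do not depend on $\eps$.

\section{Main results}\label{sec:results}

Let $d\geq1$, and let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure-preserving, ergodic group acting on $(\Omega,\mathcal F,\Pb)$. A stationary field is a function of the form $h(x,\omega)=h(0,\tau_x\omega)$. The following is assumed throughout.

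\begin{assumption}\label{ass:basic}
$V$ is a real stationary field with locally bounded sample paths.
\end{assumption}

As in \cite{GB16}, the solution of \eqref{eq:main} with initial condition $f\in\C_b(\R^d)$ means the Feynman--Kac solution
\begin{equation}\label{eq:FK}
u^z_\eps(t,x)=\E_B\{f(x+B_t)e^{zX_\eps(t,x)}\},\qquad X_\eps(t,x)=\int_0^tV_\eps(x+B_s)ds.
\end{equation}
We write $w^z_\eps$ for the solution with $f\equiv1$. For real $z$ it takes values in $(0,\infty]$.

\subsection{Convergence to homogenized limit at amplitude $1/\eps$}

Consider the stationary vector fields $F$ for which there is a constant $m\in\R$ such that
\begin{equation}\label{eq:div}
V=m-\tfrac12\nabla\cdot F\quad\text{in the sense of distributions, almost surely.}
\end{equation}
Let $\sigma\in[0,\infty]$ be the infimum of $\|F\|$ over all square integrable such fields, with $\inf\emptyset=\infty$. If $\sigma<\infty$, then $m$ is unique: it is the mean of $\int V\psi$ for any test function $\psi$ of integral one.

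If $V$ is centered and square integrable, we write $R(x)=\E\{V(0)V(x)\}=\int e^{i\xi\cdot x}\varrho(d\xi)$. In that case
\begin{equation}\label{eq:spectral}
\sigma^2=4\int_{\R^d}|\xi|^{-2}\varrho(d\xi).
\end{equation}
Indeed, \eqref{eq:div} forces $m=0$ and $\varrho\leq\frac14|\xi|^2\sum_k\varrho_{F_k}$, where $\varrho_{F_k}$ is the spectral measure of $F_k$. Equality holds for the field obtained from $V$ by the multiplier $2i\xi/|\xi|^2$. Thus $\sigma<\infty$ extends \eqref{eq:KV}.

\begin{theorem}[Imaginary potentials]\label{thm:imag}
Let $a_\eps=1/\eps$.
\begin{itemize}
\item[(i)] If $\sigma<\infty$, then for every $x\in\R^d$, almost surely,
\[
e^{-imt/\eps}u^i_\eps(t,x)\to e^{-\sigma^2t/2}P_tf(x)\qquad\text{for all }t>0,\ f\in\C_b(\R^d).
\]
\item[(ii)] If $\sigma=\infty$, then almost surely $u^i_\eps\to0$ locally uniformly on $(0,\infty)\times\R^d$, for all $f\in\C_b(\R^d)$.
\end{itemize}
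\end{theorem}

For real potentials, rare and distant regions where $V$ is positive can dominate \eqref{eq:FK}. They are detected by the principal Dirichlet eigenvalue
\[
\Lambda_r(U)=\sup\Big\{\int U\varphi^2-\frac12\int|\nabla\varphi|^2:\ \varphi\in\C_c^\infty(D_r),\ \int\varphi^2=1\Big\}.
\]

\begin{theorem}[Real and complex potentials]\label{thm:real}
Let $a_\eps=1/\eps$. The following are equivalent.
\begin{itemize}
\item[(a)] Almost surely, $\limsup_{\eps\to0}\int_{D_r}w^{\pm1}_\eps(t,x)dx<\infty$ for both signs and all $t,r>0$.
\item[(b)] Almost surely, $\limsup_{\eps\to0,\,r\to\infty}r^{-2}\Lambda_r(\pm V_\eps)\leq0$ for both signs, the limit being taken jointly.
\item[(c)] $\sigma<\infty$, $m=0$, and almost surely, for all $z\in\mathbb C$, $t>0$ and $f\in\C_b(\R^d)$,
\[
u^z_\eps(t,\cdot)\to e^{z^2\sigma^2t/2}P_tf\quad\text{in }L^1_{loc}(\R^d).
\]
\end{itemize}
When they hold, the convergence in (c) also holds in probability at every $(t,x)$. They hold if $V=-\frac12\nabla\cdot F$ for a stationary $F$ with $\E\{|F|^{2d}\}<\infty$. For $d\geq3$, the exponent $2d$ cannot be replaced by any smaller one.
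\end{theorem}

\begin{remark}
If $d=1$ or if $V$ is Gaussian, (a)--(c) are therefore equivalent to $\sigma<\infty$, $m=0$. They also hold if $d\geq3$ and $V$ is centered, with finite range of dependence and $\E\{|V|^{2d}\}<\infty$. To see this, take $F=\nabla(-\frac12\Delta)^{-1}V$. The contribution to $F(0)$ of the unit cube at $k\in\mathbb Z^d$ has $L^{2d}(\Omega)$ norm $O((1+|k|)^{1-d})$. These norms are square summable, and the Marcinkiewicz--Zygmund inequality applies to each of finitely many independent subfamilies.
\end{remark}

\subsection{Convergence to homogenized limit at general amplitudes}

\begin{theorem}[Characterization of homogenization]\label{thm:levy}
For arbitrary $a_\eps>0$, the following are equivalent.
\begin{itemize}
\item[(a)] For all $t\geq0$ and $\theta\in\R$, $w^{i\theta}_\eps(t,0)$ converges in probability to a deterministic limit, and this limit is continuous in $(t,\theta)$.
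\item[(b)] The annealed finite-dimensional distributions of $X_\eps(\cdot,0)$ converge to those of a L\'evy process $Y$.
\item[(c)] There is a continuous $c:\R\to\mathbb C$ such that $u^{i\theta}_\eps(t,x)\to e^{-tc(\theta)}P_tf(x)$ in probability, for all $\theta,t,x$ and $f\in\C_b(\R^d)$.
\end{itemize}
In that case $e^{-tc}$ is the characteristic function of $Y_t$. If $\Re c\not\equiv0$, there is $p\in(0,2]$ such that $c(\theta)=c(1)\theta^p$ for $\theta>0$ and $a_{\lambda\eps}/a_\eps\to\lambda^{2/p-2}$ for all $\lambda>0$.
\end{theorem}

For Gaussian fields the criterion can be read from the spectrum. Define the truncated variance
\[
S(r)=\int_{\R^d}\frac{4\,\varrho(d\xi)}{2r^2+|\xi|^2}=2\int_0^\infty e^{-r^2s}P_sR(0)ds,
\]
which increases to $\sigma^2$ as $r\downarrow0$. It is slowly varying if $S(2r)/S(r)\to1$ as $r\to0$.

\begin{theorem}[Gaussian potentials]\label{thm:gauss}
Let $V\not\equiv0$ be centered and Gaussian.
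\begin{itemize}
\item[(i)] If $S$ is slowly varying and $a_\eps=\eps^{-1}S(\eps)^{-1/2}$, then Theorem \ref{thm:levy}(c) holds with $c(\theta)=\theta^2/2$.
\item[(ii)] Suppose $S$ is not slowly varying. Let $t>0$, and let $a_\eps$ be any amplitudes for which $\E\{w^i_\eps(t,0)\}$ stays in a compact subset of $(0,1)$. Then the variance of $w^i_\eps(t,0)$ does not tend to zero.
\end{itemize}
\end{theorem}

For example, if $d\geq3$ and $R(x)\sim|x|^{-2}$, then $S(r)\sim\frac4{d-2}|\log r|$. Condition \eqref{eq:KV} fails, but the limit is deterministic. Part (i) also covers short-range fields in $d=2$, for which see \cite{Bal,GB14}.

Without Gaussianity, homogenization persists for much slower decay.

\begin{assumption}\label{ass:balls}
$d\geq3$, $\alpha>0$, and $\Pi$ is a Poisson process on $\R^d\times[1,\infty)$ with intensity $\kappa r^{-d-\alpha-1}dy\,dr$, where $\kappa=\alpha/(4|D_1|)$. The potential is
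\[
V(x)=\#\{(y,r)\in\Pi:\ |x-y|<r\}-\tfrac14.
\]
\end{assumption}

This field is centered and ergodic, and it has all exponential moments. It is locally bounded, since a compact set meets finitely many balls. Its covariance is $\kappa\int_1^\infty|D_r\cap D(x,r)|r^{-d-\alpha-1}dr$, which is a positive constant times $|x|^{-\alpha}$ for $|x|\geq2$.

\begin{theorem}[Poisson potentials]\label{thm:balls}
Let Assumption \ref{ass:balls} hold.
\begin{itemize}
\item[(i)] If $0<\alpha<2$ and $a_\eps=\eps^{-2\alpha/(2+\alpha)}$, then Theorem \ref{thm:levy}(c) holds with
\begin{equation}\label{eq:calpha}
c(\theta)=\tfrac14\Gamma(1-\tfrac\alpha2)\,e^{i\pi(2-\alpha)/4}\,\mathbf E\{\mathcal L^{\alpha/2}\}\,\theta^{1+\alpha/2},\qquad\theta>0.
\end{equation}
Here $\mathcal L$ is the total time spent in $D_1$ by a Brownian motion started uniformly in $D_1$, and $\mathbf E$ is the expectation for that motion. In particular $\Re c(1)>0$.
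\item[(ii)] Let $\alpha>2$ and $a_\eps=1/\eps$. Then $V=-\frac12\nabla\cdot F$ with $F$ stationary and $\E\{|F|^p\}<\infty$ for all $p<\alpha$. The statements of Theorem \ref{thm:real} hold if and only if $\alpha>2d$. If $\alpha\leq2d$, then for every $t>0$ the variables $w^1_\eps(t,0)$ are not tight as $\eps\to0$, and almost surely
\[
\limsup_{\eps\to0}\inf_{|x|\leq1}w^1_\eps(t,x)=\infty.
\]
\end{itemize}
\end{theorem}

\subsection{Convergence to SPDE}

\begin{assumption}\label{ass:power}
$V$ is centered and square integrable, $a_\eps=\eps^{-\gamma}$ with $0<\gamma<1$, and $\varrho(D_r)\leq Cr^{2\gamma}$ for all $r>0$.
\end{assumption}

By Lemma \ref{lem:var}, the last condition says that $\E\E_B\{X_\eps(1,0)^2\}$ stays bounded as $\eps\to0$. This is the normalization of \cite[Theorem 2.11]{GB16}.

\begin{theorem}[Random limits]\label{thm:spde}
Under Assumption \ref{ass:power}, the family $(V_\eps)$ is tight in $H^{-2}_{loc}(\R^d)$. Along any sequence $\eps\to0$, the finite-dimensional distributions of $w^i_\eps$ converge if and only if $V_\eps$ converges in law to some $W$. In that case, for every $f\in\C_b(\R^d)$, the finite-dimensional distributions of $u^i_\eps$ converge to those of
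\begin{equation}\label{eq:spde}
u(t,x)=\E_B\Big\{f(x+B_t)\exp\Big(i\int_0^tW(x+B_s)ds\Big)\Big\},
\end{equation}
where the time integral is the $L^2$ limit obtained by mollifying $W$. The limit of $w^i_\eps$ is deterministic only if $W=0$.
\end{theorem}

As in \cite{GB16}, \eqref{eq:spde} is the Feynman--Kac solution of $\partial_tu=\frac12\Delta u+iWu$. The noise need not be Gaussian; the Hermite noises of \cite{DM} are examples.

\subsection{Remarks}

For power amplitudes $\eps^{-\gamma}$ with $\gamma>0$, homogenization with $\Re c\not\equiv0$ occurs for some potential exactly when $\gamma\leq1$. Theorem \ref{thm:levy} excludes $\gamma>1$, and Theorems \ref{thm:imag} and \ref{thm:balls}(i) give all the other values.

The amplitude in Theorem \ref{thm:balls}(i) exceeds the value $\eps^{-\alpha/2}$ suggested by the covariance. At that smaller amplitude $X_\eps\to0$ in probability, because its variance comes from balls so rare that a typical path never meets them. This is consistent with Theorem \ref{thm:spde}, with $W=0$.

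We do not improve the error estimates of \cite{GB16}, and we do not classify random limits outside Assumption \ref{ass:power}. We also leave open whether the exponent $2d$ is optimal when $d=2$.

\section{Proof of homogenization at amplitude $1/\eps$}\label{sec:one}

In this section $a_\eps=1/\eps$. We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}: if $h$ is stationary and $\E\{|h|^p\}<\infty$ with $1\leq p<\infty$, then almost surely $h^\eps\to\E\{h\}$ weakly in $L^p_{loc}$.

Let $\HH$ be the orthogonal complement of the divergence-free fields in the Hilbert space of square integrable stationary vector fields. It is invariant under the shifts $T_yF=F(\cdot+y)$. Its elements have mean zero and curl-free realizations. This follows from orthogonality to constants and to the fields $e_j\partial_kg-e_k\partial_jg$, where $g$ is a mollification of a bounded stationary field. Projection onto $\HH$ preserves the divergence, and an element of $\HH$ is determined by its divergence. Hence, if $\sigma<\infty$, exactly one $\eta\in\HH$ satisfies \eqref{eq:div}, and $\|\eta\|=\sigma$.

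\subsection{Finite $\sigma$: proof of Theorem \ref{thm:imag}(i)}

The microscopic starting point $x/\eps$ moves with $\eps$. The next lemma controls the medium near it.

\begin{lemma}\label{lem:erg}
Let $h$ be an integrable stationary field and $x\in\R^d$. Almost surely there is $K<\infty$ such that
\begin{equation}\label{eq:max}
P_s|h^\eps|(x)\leq K(1+s^{-3/4})\qquad\text{for all }s,\eps>0,
\end{equation}
and, for all $t>0$,
\begin{equation}\label{eq:lln}
\E_B\Big\{\Big|\int_0^th^\eps(x+B_s)ds-t\E\{h\}\Big|\Big\}\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_\eps(r)$ be the average of $|h^\eps|$ over $D(x,r)$. Wiener's maximal inequality \cite{Wi} states that the supremum of the averages of $|h|$ over the dilates of a centered cube exceeds $\lambda$ with probability at most $C_d\E\{|h|\}/\lambda$. By a linear change of variables, the same constant works for any centered box.

For $r\leq1$, the ball $D(x,r)$ lies in a centered box with half-sides $1+|x|,r,\dots,r$. The ratio of their volumes is at most $C_x/r$. Therefore
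\[
\Pb\big(\sup_\eps A_\eps(r)>\lambda r^{-3/2}\big)\leq C_x\E\{|h|\}\,r^{1/2}/\lambda.
\]
This is summable over dyadic $r\leq1$. For $r\geq1$ we use $D(x,r)\subset D_{(1+|x|)r}$. It follows that almost surely $A_\eps(r)\leq K'(1+r^{-3/2})$ for all $r,\eps$, with $K'<\infty$. Since
\begin{equation}\label{eq:mixture}
P_s|h^\eps|(x)=c_d\int_0^\infty A_\eps(r\sqrt s)\,r^{d+1}e^{-r^2/2}dr,
\end{equation}
where the weight has total mass one, we get \eqref{eq:max}.

Put $h_n=h1_{|h|\leq n}$. Apply \eqref{eq:mixture} to $h-h_n$, whose ball averages converge by the ergodic theorem and are dominated as above. This gives
\[
\E_B\Big\{\int_0^t|h^\eps-h_n^\eps|(x+B_s)ds\Big\}\to t\E\{|h-h_n|\}.
\]
It therefore suffices to prove \eqref{eq:lln} for each $h_n$. The functions $b_\eps=h_n^\eps-\E\{h_n\}$ are uniformly bounded and tend weakly to zero, so $P_rb_\eps\to0$ pointwise for $r>0$. By bounded convergence,
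\[
\E_B\Big\{\Big(\int_0^tb_\eps(x+B_s)ds\Big)^2\Big\}=2\int_0^t\int_0^{t-s}P_s(b_\eps P_rb_\eps)(x)\,dr\,ds\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:clt}
Suppose $\sigma<\infty$ and $m=0$. For every $x$, almost surely, for all $t>0$, the law of $(B_t,X_\eps(t,x))$ under $\Pb_B$ converges to $N(0,tI_d)\otimes N(0,\sigma^2t)$.
\end{proposition}

\begin{proof}
Write $\eta=\nabla\phi$, so that $-\frac12\Delta\phi=V$. Since $V$ is locally bounded, $\phi$ is $\C^1$, and It\^o's formula applies to it by mollification. With $\phi_\eps(x)=\eps\phi(x/\eps)$,
\[
X_\eps(t,x)=\phi_\eps(x)-\phi_\eps(x+B_t)+M^\eps_t,\qquad M^\eps_t=\int_0^t\eta^\eps(x+B_s)\cdot dB_s.
\]
Apply Lemma \ref{lem:erg} to $|\eta|^2$ and to the components of $\eta$. It gives $\langle M^\eps\rangle_t\to\sigma^2t$ and $\langle M^\eps,B\rangle_t\to0$ in $\Pb_B$-probability. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $(B_t,M^\eps_t)$ has the stated limit.

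It remains to show that $\phi_\eps(x+B_t)-\phi_\eps(x)\to0$ in $\Pb_B$-probability. For $0<\delta<1$, Cauchy--Schwarz and \eqref{eq:max} give
\[
\E_B\{|\phi_\eps(x+\delta B_t)-\phi_\eps(x)|\}\leq(\E_B\{|B_t|^2\})^{1/2}\int_0^\delta\big(P_{r^2t}|\eta^\eps|^2(x)\big)^{1/2}dr\les\delta^{1/4}.
\]
Moreover $\nabla\phi_\eps\to0$ weakly in $L^2_{loc}$. By the Poincar\'e inequality and Rellich's theorem, $\phi_\eps$ minus its average over $D_1$ tends to zero in $L^2_{loc}$. Both $x+\delta B_t$ and $x+B_t$ have bounded densities, so $\phi_\eps(x+B_t)-\phi_\eps(x+\delta B_t)\to0$ in $\Pb_B$-probability. Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

Theorem \ref{thm:imag}(i) follows by applying the proposition to $V-m$. The exceptional set depends on $x$ only through the jointly measurable condition $K'=\infty$. By Fubini's theorem, the proposition therefore also holds almost surely for almost every $x$.

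\subsection{Infinite $\sigma$: proof of Theorem \ref{thm:imag}(ii)}

We compare the solution with its translate by a microscopic distance. This cancels any rapidly rotating phase and replaces $V$ by an increment $U_y=V(\cdot+y)-V$. Let $\mathcal S_y$ be the linear space of real stationary fields $g$ with $\C^1$ paths such that $g$, $\nabla g$ and $U_yg$ are essentially bounded.

\begin{proposition}\label{prop:test}
If $\sigma=\infty$, then for every $n\geq1$ there are $y\in\R^d$ and $g\in\mathcal S_y$ with $\E\{U_yg\}=1$ and $\|\nabla g\|\leq1/n$.
\end{proposition}

\begin{proof}
Otherwise there is $n$ such that $|\E\{U_yg\}|\leq n\|\nabla g\|$ for all $y$ and all $g\in\mathcal S_y$. By the Riesz theorem there is a stationary $F_y$ with $\|F_y\|\leq2n$ and $\E\{U_yg\}=\frac12\E\{F_y\cdot\nabla g\}$ on $\mathcal S_y$.

Take $g=\psi*h$, where $\psi\in\C_c^\infty(D_r)$ and $h$ is a bounded stationary field with $h(0)=0$ on the event $\{\|U_y\|_{L^\infty(D_r)}>k\}$. Then $g\in\mathcal S_y$, and stationarity gives
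\[
\E\Big\{h(0)\Big(\int\psi U_y-\frac12\int\nabla\psi\cdot F_y\Big)\Big\}=0.
\]
Since $h$, $k$ and $\psi$ are arbitrary, $U_y=-\frac12\nabla\cdot F_y$. After projection we may assume $F_y\in\HH$.

Uniqueness in $\HH$ gives $F_{y+y'}=T_yF_{y'}+F_y$. Hence the maps $G\mapsto T_yG-F_y$ form a group of affine isometries of $\HH$, and the orbit of $0$ is bounded. We now use the standard circumcenter argument. A bounded set in a Hilbert space lies in a unique closed ball of smallest radius, so the center $\eta$ of that ball for the orbit is fixed by the group. Thus $F_y=T_y\eta-\eta$ for all $y$.

The distribution $V+\frac12\nabla\cdot\eta$ is then almost surely invariant under all rational translations, so it is constant. By ergodicity the constant is deterministic. Therefore $\sigma\leq\|\eta\|<\infty$, a contradiction.
\end{proof}

Choose such a pair $(y,g)$ for each $n$. Fix a realization for which the ergodic theorem holds for all the corresponding fields $U_yg$ and $|\nabla g|^2$. For one of the pairs, put
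\[
u=u^i_\eps,\qquad\tilde u(t,x)=u(t,x+\eps y),\qquad v=\tilde u\,\bar u.
\]
By Lemma \ref{lem:energy} we may differentiate the product, and
\[
\frac i\eps U_y^\eps\,v=\partial_tv-\frac12\Delta v+\nabla\tilde u\cdot\nabla\bar u.
\]
Let $0\leq\varphi\in\C_c^\infty((0,\infty)\times\R^d)$. Testing with $\eps g^\eps\varphi$ gives
\begin{equation}\label{eq:test}
i\iint(U_yg)^\eps v\varphi=\eps\iint g^\eps\Big(\frac12\nabla v\cdot\nabla\varphi-v\partial_t\varphi+\varphi\nabla\tilde u\cdot\nabla\bar u\Big)+\frac12\iint\varphi\,\nabla v\cdot(\nabla g)^\eps.
\end{equation}
By Lemma \ref{lem:energy}, the $L^2$ norms of $\nabla u,\nabla\tilde u,\nabla v$ near the support of $\varphi$ are bounded in terms of $\varphi$ and $\|f\|_\infty$ alone. So the modulus of the right side has upper limit at most $C_{\varphi,f}/n$.

On the left side, $v-|u|^2=O(\eps)$ in $L^2$ on the support of $\varphi$. The functions $x\mapsto\int|u|^2\varphi\,dt$ have a common compact support and are bounded in $H^1$, so they are relatively compact in $L^2$. Since $(U_yg)^\eps$ is bounded and tends weakly to $1$, the left side of \eqref{eq:test} equals $i\iint|u|^2\varphi+o(1)$. Letting $n\to\infty$, we conclude that $u^i_\eps\to0$ in $L^2_{loc}((0,\infty)\times\R^d)$.

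Finally, the Markov property gives, for $t\geq3t_0>0$,
\[
|u^i_\eps(t,x)|\leq\frac1{t_0}\int_{t_0}^{2t_0}P_{t-s}|u^i_\eps(s,\cdot)|(x)\,ds.
\]
For $(t,x)$ in a compact set the kernels on the right are dominated by one integrable function. Since $u^i_\eps$ is bounded, the convergence is locally uniform. \qed

\subsection{Real and complex potentials: proof of Theorem \ref{thm:real}}

For $z>0$ we have $zV_\eps(x)=z^2V_{z\eps}(zx)$. Hence
\begin{equation}\label{eq:scale}
w^{\pm z}_\eps(t,x)=w^{\pm1}_{z\eps}(z^2t,zx),\qquad\Lambda_r(\pm zV_\eps)=z^2\Lambda_{zr}(\pm V_{z\eps}).
\end{equation}
So each of (a) and (b) extends to all nonzero real couplings. Recall that the Feynman--Kac semigroup $Q_t$ with real potential $U$, killed on leaving $D_r$, has norm $e^{t\Lambda_r(U)}$ on $L^2(D_r)$.

\medskip\noindent\emph{(a) implies (b).}
Since $q_1\leq1$, Cauchy--Schwarz gives $|Q_1\varphi(x)|^2\leq w^{2z}_\eps(1,x)\int\varphi^2$ for $U=zV_\eps$. Also $n\Lambda_r(U)\leq\Lambda_r(nU)$ for $n\geq1$. With $z=\pm n$ we obtain
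\[
e^{2n\Lambda_r(\pm V_\eps)}\leq\int_{D_r}w^{2z}_\eps(1,y)dy\leq C_de^{(r+1)^2/2}\int_{D_1}P_1w^{2z}_\eps(1,\cdot)(x)dx.
\]
The last integrand is
\[
\E_B\{e^{2z(X_\eps(2,x)-X_\eps(1,x))}\}\leq w^{4z}_\eps(2,x)+w^{-4z}_\eps(1,x),
\]
so the last integral is bounded as $\eps\to0$. The upper limit in (b) is thus at most $1/(4n)$, for every $n$.

\medskip\noindent\emph{(b) implies (a).}
Let $B^*=\sup_{s\leq t}|B_s|$ and $r_j=r+j+1$. Split \eqref{eq:FK} according to $j\leq B^*<j+1$, and apply Cauchy--Schwarz in $(x,B)$. On this event a path from $D_r$ stays in $D_{r_j}$, so
\[
\int_{D_r}w^{\pm1}_\eps(t,x)dx\leq\sum_{j\geq0}\Big(|D_r|\,\Pb_B(B^*\geq j)\,|D_{r_j}|\,e^{t\Lambda_{r_j}(\pm2V_\eps)}\Big)^{1/2}.
\]
Given $\delta>0$, (b) and the monotonicity of $\Lambda_r$ in $r$ give $\Lambda_{r_j}(\pm2V_\eps)\leq\delta r_j^2+C$ for all $j$ and all small $\eps$. Since $\Pb_B(B^*\geq j)\leq2d\,e^{-j^2/(2td)}$, the sum is bounded if $\delta$ is small enough.

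\medskip\noindent\emph{(a) is equivalent to (c).}
Clearly (c) implies (a). Assume (a). For $\lambda>0$ put $H_\eps(x)=\E_B\{e^{\lambda|X_\eps(t,x)|}\}$. By \eqref{eq:scale}, almost surely,
\begin{equation}\label{eq:expmom}
\limsup_{\eps\to0}\int_{D_r}H_\eps(x)dx<\infty\qquad\text{for all }\lambda,t,r>0.
\end{equation}
In particular $\limsup_\eps\int_{D_1}|w^{i\theta}_\eps(1,x)-1|dx=O(\theta)$ as $\theta\downarrow0$. Apply Theorem \ref{thm:imag} to $\theta V$ with $\theta>0$ rational. If $\sigma=\infty$, or if $\sigma<\infty$ and $m\neq0$, this upper limit is at least $|D_1|$. Hence $\sigma<\infty$ and $m=0$.

Insert in \eqref{eq:FK} a continuous compactly supported cutoff of $X_\eps$, with values in $[0,1]$ and equal to one on $[-k,k]$. The truncated expectation is bounded. By Proposition \ref{prop:clt}, it converges for almost every $x$ to its Gaussian counterpart. The truncation error is at most $\|f\|_\infty e^{-k}H_\eps(x)$ with $\lambda=|z|+1$. Letting $k\to\infty$ and using \eqref{eq:expmom} proves (c).

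The same argument gives convergence in probability at a fixed $x$, provided $H_\eps(x)$ is tight as $\eps\to0$. This follows from \eqref{eq:expmom}, because stationarity gives
\[
\Pb(H_\eps(x)>k)\leq\E\Big\{1\wedge\frac1{k|D_1|}\int_{D_1}H_\eps\Big\}.
\]

\medskip\noindent\emph{The moment condition implies (b).}
Let $G=F1_{|F|>n}$ and $A=\|G^\eps\|_{L^{2d}(D_r)}$. Take $\varphi$ as in the definition of $\Lambda_r$, and put $s=\|\nabla\varphi\|_{L^2}$. The Gagliardo--Nirenberg inequality gives $\|\varphi\|_{L^{2d/(d-1)}}\leq C_ds^{1/2}$, with the $L^\infty$ norm if $d=1$. By H\"older's inequality,
\[
\Big|\int V_\eps\varphi^2\Big|=\Big|\int F^\eps\cdot\varphi\nabla\varphi\Big|\leq ns+C_dAs^{3/2}.
\]
Subtracting $s^2/2$ and maximizing over $s$ yields $\Lambda_r(\pm V_\eps)\leq n^2+C_dA^4$. Now $A^{2d}$ is $|D_r|$ times the average of $|G|^{2d}$ over $D_{r/\eps}$. By the ergodic theorem, the upper limit in (b) is at most $C_d(\E\{|F|^{2d}1_{|F|>n}\})^{2/d}$, which tends to zero as $n\to\infty$.

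The optimality of $2d$ is the case $\alpha=2d$ of Theorem \ref{thm:balls}(ii), proved in Section \ref{sec:balls}. \qed

\section{Proof of homogenization at general amplitudes}\label{sec:general}

\subsection{The criterion: proof of Theorem \ref{thm:levy}}

We write $X_\eps(t)=X_\eps(t,0)$. It is clear that (c) implies (a).

\medskip\noindent\emph{(a) implies (b).}
Call the limit $\ell(t,\theta)$, and let $0=t_0<\dots<t_n$. In
\[
\E\E_B\Big\{\exp\Big(i\sum_j\theta_j\big(X_\eps(t_j)-X_\eps(t_{j-1})\big)\Big)\Big\},
\]
the Markov property replaces the last factor by $w^{i\theta_n}_\eps(t_n-t_{n-1},B_{t_{n-1}})$. By stationarity this tends to $\ell(t_n-t_{n-1},\theta_n)$ in annealed probability. By induction the expression converges to $\prod_j\ell(t_j-t_{j-1},\theta_j)$. Since $\ell$ is continuous, L\'evy's continuity theorem gives (b).

\medskip\noindent\emph{(b) implies (a).}
Let $e^{-tc}$ be the characteristic function of $Y_t$. Then $\E\{w^{i\theta}_\eps(t,0)\}\to e^{-tc(\theta)}$. Write $|w^{i\theta}_\eps(t,0)|^2$ with two independent Brownian motions $B,B'$. Running $B'$ backwards from time $t$ and then $B$ forwards gives, after subtracting $B'_t$, a Brownian motion on $[0,2t]$. By stationarity of $V$,
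\[
\E\{|w^{i\theta}_\eps(t,0)|^2\}=\E\E_B\{e^{i\theta(X_\eps(2t)-X_\eps(t))}e^{-i\theta X_\eps(t)}\}\to|e^{-tc(\theta)}|^2.
\]
Hence $w^{i\theta}_\eps(t,0)\to e^{-tc(\theta)}$ in $L^2(\Omega)$.

\medskip\noindent\emph{(a) and (b) imply (c).}
Fix $\theta,t,x$ and $f$ with $|f|\leq1$. Write $c=c(\theta)$ and $u=u^{i\theta}_\eps$. For $0<s<t$ put
\[
\check w(s,y)=w^{i\theta}_\eps(t-s,y),\qquad\check q(s,y)=q_{t-s}(x-y),\qquad J(s)=\int\check q\,u\,\check w\,dy.
\]
The potential cancels in the equation for the product:
\[
\big(\partial_s-\tfrac12\Delta\big)(u\check w)=-\nabla\cdot(u\nabla\check w).
\]
Let $0<\delta<t/2$. By Lemma \ref{lem:energy}, $\nabla u$ and $\nabla\check w$ are bounded in $L^2([\delta,t-\delta]\times D(y,1))$, uniformly in $y$, $\eps$ and the medium. We may therefore test with $\check q$ and integrate by parts:
\[
J(t-\delta)-J(\delta)=-\int_\delta^{t-\delta}\!\!\int\big(\check w-e^{-c(t-s)}\big)\big(\nabla u\cdot\nabla\check q+u\Delta\check q\big)dy\,ds.
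\]
By Cauchy--Schwarz and the stationarity of $\check w$, this tends to zero in $L^1(\Omega)$.

For the two ends, put $e_\eps(y)=\E_B\{|e^{i\theta X_\eps(\delta,y)}-1|\}$. This field is stationary, and
\[
\limsup_{\eps\to0}\E\{e_\eps^2\}\leq2-2\Re e^{-c\delta}\leq2|c|\delta.
\]
It bounds $|w^{i\theta}_\eps(\delta,\cdot)-1|$. By the Markov property it also bounds $|u(s+\delta,\cdot)-P_\delta u(s,\cdot)|$ for all $s\geq0$. Consequently, as $\eps\to0$, both $u(t,x)$ and $J(t-\delta)$ are within $O(\sqrt\delta)$ of $P_\delta u(t-\delta,\cdot)(x)$ in $L^1(\Omega)$. Likewise $J(\delta)$ is within $O(\sqrt\delta)$ of $e^{-c(t-\delta)}P_tf(x)$. Letting $\delta\to0$ proves (c).

\medskip\noindent\emph{The form of $c$.}
We use Lamperti's argument \cite{La}. By Brownian scaling, $X_{\lambda\eps}(1)$ has the annealed law of $b_\eps X_\eps(\lambda^{-2})$, where $b_\eps=\lambda^2a_{\lambda\eps}/a_\eps$. If $\Re c\not\equiv0$, then $Y_t$ is nondegenerate for $t>0$. By convergence of types, $b_\eps\to b(\lambda)\in(0,\infty)$ and $c(b(\lambda)\theta)=\lambda^2c(\theta)$. Thus $Y_1$ is strictly stable, of some index $p\in(0,2]$, and $b(\lambda)=\lambda^{2/p}$ \cite[Section 13]{Sato}. \qed

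\subsection{Gaussian case: proof of Theorem \ref{thm:gauss}}

Define a probability measure $\nu_r$ and a number $\beta(r)\leq\frac12$ by
\[
\nu_r(d\xi)=\frac{4\,\varrho(d\xi)}{S(r)(2r^2+|\xi|^2)},\qquad\beta(r)=\int\frac{r^2}{2r^2+|\xi|^2}\nu_r(d\xi).
\]
The quantity $1-S(2r)/S(r)=\int6r^2(8r^2+|\xi|^2)^{-1}\nu_r(d\xi)$ lies between $\frac32\beta(r)$ and $6\beta(r)$. Moreover, for $k\geq1$,
\begin{equation}\label{eq:beta}
\varrho(D_{2r})\leq9r^2S(r)\beta(r),\qquad\beta(r)\leq k^{-2}+\frac{\varrho(D_{kr})}{r^2S(r)}.
\end{equation}
Since $S$ is decreasing, it follows that, as $r\to0$,
\begin{equation}\label{eq:slow}
S\text{ is slowly varying}\iff\beta(r)\to0\iff\varrho(D_r)=o(r^2S(r)).
\end{equation}

\medskip\noindent\emph{Proof of (i).}
If $\sigma<\infty$, Proposition \ref{prop:clt} applies. So assume $S(\eps)\to\infty$. Let $\Psi_\eps=\int_0^\infty e^{-s}P_sV_\eps\,ds$, the stationary solution of $(1-\frac12\Delta)\Psi_\eps=V_\eps$. The spectral representation gives $\|\Psi_\eps\|^2=\beta(\eps)$ and $\|\nabla\Psi_\eps\|^2=1-2\beta(\eps)$. By It\^o's formula,
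\[
X_\eps(t,0)=\int_0^t\Psi_\eps(B_s)ds+\Psi_\eps(0)-\Psi_\eps(B_t)+\int_0^t\nabla\Psi_\eps(B_s)\cdot dB_s.
\]
The first three terms tend to zero in annealed $L^2$. The bracket of the last term has mean $t(1-2\beta(\eps))\to t$. By Wick's formula, the covariance function of $|\nabla\Psi_\eps|^2$ is
\[
2\iint e^{i(\xi-\xi')\cdot x/\eps}\frac{(\xi\cdot\xi')^2}{(2\eps^2+|\xi|^2)(2\eps^2+|\xi'|^2)}\nu_\eps(d\xi)\nu_\eps(d\xi').
\]
By Lemma \ref{lem:var}, the annealed variance of the bracket is thus at most
\[
C_t\Big(k^{-2}+\sup_\xi\nu_\eps(D(\xi,k\eps))\Big)\qquad\text{for every }k\geq1.
\]
Put $r=\max(|\xi|,k\eps)$. The ball $D(\xi,k\eps)$ lies in $D_{2r}$, and its points $\xi'$ satisfy $2\eps^2+|\xi'|^2\geq r^2/(4k^2)$. By \eqref{eq:beta}, for every $r_0>0$,
\[
\nu_\eps(D(\xi,k\eps))\leq C_k\frac{\beta(r)S(r)}{S(\eps)}\leq C_k\Big(\sup_{r'\leq r_0}\beta(r')+\frac{S(r_0)}{S(\eps)}\Big).
\]
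Let $\eps\to0$, then $r_0\to0$, then $k\to\infty$. The bracket converges to $t$ in annealed probability. By the martingale central limit theorem, Theorem \ref{thm:levy}(b) holds with $Y$ a standard Brownian motion.

\medskip\noindent\emph{Proof of (ii).}
Write $w=w^i_\eps(t,0)$. Suppose that $b\leq\E\{w\}\leq1-b$ for some $b>0$ and that the variance of $w$ tends to zero. Put
\[
I_\xi(B)=\int_0^te^{i\xi\cdot B_s/\eps}ds,\qquad\Sigma(B,B')=a_\eps^2\int I_\xi(B)\overline{I_\xi(B')}\varrho(d\xi),\qquad G(B)=e^{-\Sigma(B,B)/2}.
\]
Then $\Sigma$ is real and $\E\{w\}=\E_B\{G\}$. By Lemma \ref{lem:var},
\begin{equation}\label{eq:lower}
b\leq\E_B\{1-G\}\leq\tfrac12\E_B\{\Sigma(B,B)\}\les a_\eps^2\eps^2S(\eps).
\end{equation}
Since $e^s-1\geq s$, the variance of $w$ satisfies
\[
\E_B\E_{B'}\{G(B)G(B')(e^{\Sigma(B,B')}-1)\}\geq a_\eps^2\int|\E_B\{GI_\xi\}|^2\varrho(d\xi).
\]
We have $\E_B\{|I_\xi-t|\}\leq C_t|\xi|/\eps$. So there is $k\in(0,1]$ such that $|\E_B\{GI_\xi\}|\geq bt/2$ on $D_{k\eps}$, and hence $a_\eps^2\varrho(D_{k\eps})\to0$. By \eqref{eq:lower}, $\varrho(D_{k\eps})=o(\eps^2S(\eps))$. As $S(\eps)\leq S(k\eps)$, \eqref{eq:slow} shows that $S$ is slowly varying, a contradiction. \qed

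\subsection{Poisson case: proof of Theorem \ref{thm:balls}}\label{sec:balls}

\emph{Proof of (i).}
We verify Theorem \ref{thm:levy}(b). Put $\ell=\eps^{-2/(2+\alpha)}$ and $T=\ell^\alpha$, so that $T=(\eps\ell)^{-2}=a_\eps$. By Brownian scaling, $X_\eps(\cdot,0)$ has the annealed law of $t\mapsto\int_0^{Tt}V(\ell B_s)ds$. The field $V(\ell\,\cdot)$ is the centered count of Poisson balls with intensity $T^{-1}\kappa r^{-d-\alpha-1}1_{r\geq1/\ell}\,dy\,dr$.

Let $\vartheta$ be a real step function on $[0,\infty)$ with compact support, and put
\[
Z_s(y,r)=\int_s^\infty\vartheta(v/T)1_{|B_v-y|<r}\,dv.
\]
The exponential formula for Poisson processes gives
\begin{equation}\label{eq:poisson}
\E\Big\{\exp\Big(i\int_0^\infty\vartheta(s/T)V(\ell B_s)ds\Big)\Big\}=\exp\Big(\kappa\int_{1/\ell}^\infty H_T(r)r^{-d-\alpha-1}dr\Big),
\end{equation}
where $H_T(r)=T^{-1}\int(e^{iZ_0}-1-iZ_0)dy$. Differentiate $e^{iZ_s}-iZ_s$ in $s$, and replace $y$ by $B_s-y$. This gives
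\[
H_T(r)=\frac iT\int_0^\infty\vartheta\Big(\frac sT\Big)\int_{D_r}\Big[\exp\Big(i\int_0^\infty\vartheta\Big(\frac{s+v}T\Big)1_{|y+B_{s+v}-B_s|<r}\,dv\Big)-1\Big]dy\,ds.
\]
Let $L_r(y,s)=\int_0^\infty1_{|y+B_{s+v}-B_s|<r}\,dv$. Since $d\geq3$, $\E_B\{L_r(y,s)\}\leq C_dr^2$. Hence
\begin{equation}\label{eq:dom}
\E_B\{|H_T(r)|\}\leq C_\vartheta\min(r^d,r^{d+2}).
\end{equation}
Replacing $\vartheta((s+v)/T)$ by $\vartheta(s/T)$ changes $H_T(r)$, in $L^1(\Pb_B)$, by at most
\[
\int_0^\infty\!\!\int_{D_r}\int_0^\infty|\vartheta(s)|\,|\vartheta(s+v/T)-\vartheta(s)|\,\Pb_B(|y+B_v|<r)\,dv\,dy\,ds.
\]
This tends to zero by dominated convergence. For fixed $\theta$, the process $s\mapsto\int_{D_r}e^{i\theta L_r(y,s)}dy$ is bounded, stationary and ergodic, being a function of the increments of $B$ after time $s$. Apply the ergodic theorem on each interval where $\vartheta$ is constant. We get, in $L^1(\Pb_B)$,
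\[
H_T(r)\to-\int_0^\infty h_r(\vartheta(s))ds,\qquad h_r(\theta)=i\theta|D_1|r^d\,\mathbf E\{1-e^{i\theta r^2\mathcal L}\}.
\]
For $0<\alpha<2$, the bound \eqref{eq:dom} is integrable against $r^{-d-\alpha-1}dr$ on $(0,\infty)$. So the exponent in \eqref{eq:poisson} converges in $L^1(\Pb_B)$ to $-\int_0^\infty c(\vartheta(s))ds$, where
\[
c(\theta)=\kappa\int_0^\infty h_r(\theta)r^{-d-\alpha-1}dr
\]
is continuous and vanishes at zero. Since \eqref{eq:poisson} is bounded by one, its $\E_B$-expectation converges to $\exp(-\int c(\vartheta(s))ds)$. This is (b). Formula \eqref{eq:calpha} follows from
\[
\int_0^\infty(1-e^{i\lambda r^2})r^{-\alpha-1}dr=\alpha^{-1}\Gamma(1-\tfrac\alpha2)e^{-i\pi\alpha/4}\lambda^{\alpha/2},\qquad\lambda>0.
\]

\medskip\noindent\emph{Proof of (ii).}
The vector field $\zeta(x)=-\frac2d\,x\,(1\vee|x|)^{-d}$ satisfies $-\frac12\nabla\cdot\zeta=1_{D_1}$, and $\zeta\in L^p(\R^d)$ for $p\geq2$. Let $\tilde\Pi$ be the compensated Poisson measure and
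\[
F(x)=\int r\,\zeta\Big(\frac{x-y}r\Big)\tilde\Pi(dy,dr).
\]
The $p$-th power of the modulus of the integrand has integral $\kappa\|\zeta\|_{L^p}^p\int_1^\infty r^{p-\alpha-1}dr$ against the intensity. This is finite for $2\leq p<\alpha$. So $F$ is well defined and has these moments \cite[Theorem 25.3]{Sato}. By the stochastic Fubini theorem, $V=-\frac12\nabla\cdot F$. If $\alpha>2d$, the moment condition of Theorem \ref{thm:real} holds.

Now let $\alpha\leq2d$, and fix $t>0$ and $\delta>0$. With $r=2^n$, let $E_n$ be the event that some ball has radius in $[r,2r)$ and center in $D_{\delta^2r^3}$. The mean number of such balls is a constant times $\delta^{2d}r^{2d-\alpha}$. The events $E_n$ are thus independent, with probabilities bounded below, and almost surely infinitely many occur.

Take $\eps=1/(\delta r^2)$. On $E_n$ there is a ball $D(y,\rho)$ on which $V_\eps\geq3/(4\eps)$, with $\rho=\eps r$ and
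\[
\rho^{-2}=\delta/\eps,\qquad|y|^2\leq\delta/\eps.
\]
Everywhere $V_\eps\geq-1/(4\eps)$. For $|x|\leq1$, consider the paths such that $x+B_{t/2}\in D(y,\rho/2)$ and $|B_s-B_{t/2}|<\rho/2$ for $t/2\leq s\leq t$. They satisfy $X_\eps(t,x)\geq t/(4\eps)$. For large $n$ their probability is at least $c_t\rho^d\exp(-C_t(|y|^2+\rho^{-2}))$. Hence, on $E_n$,
\[
\inf_{|x|\leq1}w^1_\eps(t,x)\geq c_t(\eps/\delta)^{d/2}\exp\Big(\frac{t/4-2C_t\delta}\eps\Big).
\]
For $\delta<t/(8C_t)$ the right side tends to infinity. This proves both divergence statements, and shows that Theorem \ref{thm:real}(a) fails. \qed

\section{Proof of convergence to SPDE}\label{sec:spde}

We prove Theorem \ref{thm:spde}. The spectral measure $\varrho_\eps$ of $V_\eps$ satisfies $\varrho_\eps(D_r)=\eps^{-2\gamma}\varrho(D_{\eps r})\leq Cr^{2\gamma}$. Summing over dyadic annuli and using $\gamma<1$ gives
\begin{equation}\label{eq:dyadic}
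\int\min(\delta^2,|\xi|^{-2})\varrho_\eps(d\xi)\les\delta^{2-2\gamma},\qquad\delta>0.
\end{equation}
Taking $\delta=1$ shows that $V_\eps$ is bounded in $L^2(\Omega;H^{-1}_{loc})$. It is therefore tight in $H^{-2}_{loc}$.

Suppose $V_\eps\Rightarrow W$ along a sequence. Let $\chi_\delta$ be a smooth compactly supported mollifier at scale $\delta$, so that $|1-\hat\chi_\delta(\xi)|\leq C\min(1,\delta|\xi|)$. Lemma \ref{lem:var} and \eqref{eq:dyadic} give
\begin{equation}\label{eq:moll}
\E\E_B\Big\{\Big|\int_0^t(V_\eps-\chi_\delta*V_\eps)(x+B_s)ds\Big|^2\Big\}\les t\delta^{2-2\gamma}.
\end{equation}
Convolution with $\chi_\delta$ is continuous from $H^{-2}_{loc}$ to $\C(\R^d)$ with the locally uniform topology. By \eqref{eq:moll} and Fatou's lemma, the integrals $\int_0^t\chi_\delta*W(x+B_s)ds$ are Cauchy in $L^2$ as $\delta\to0$. So \eqref{eq:spde} is well defined.

By bounded convergence, the Feynman--Kac solution with potential $iU$ depends continuously on $U\in\C(\R^d)$. For fixed $\delta$, the solutions with potential $i\chi_\delta*V_\eps$ therefore converge in finite-dimensional distributions to the solution with potential $i\chi_\delta*W$. The bound \eqref{eq:moll} is uniform in $\eps$, so we may let $\delta\to0$. This proves the convergence to \eqref{eq:spde}.

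For the converse, we recover the potential from the solution at short times. Lemma \ref{lem:var} and \eqref{eq:dyadic} give $\E\E_B\{X_\eps(t,x)^2\}\les t^{2-\gamma}$. Moreover $\E_B\{X_\eps(t,\cdot)\}=\int_0^tP_sV_\eps\,ds$, and for real $\psi\in\C_c^\infty(\R^d)$,
\[
\E\Big\{\Big|\int\psi\,(P_sV_\eps-V_\eps)\Big|^2\Big\}\leq s^2\int|\xi|^4|\hat\psi(\xi)|^2\varrho_\eps(d\xi)\les s^2.
\]
Using $|e^{iX}-1-iX|\leq X^2/2$, we obtain for $t\leq1$
\begin{equation}\label{eq:recover}
\E\Big\{\Big|\int\psi V_\eps-\frac1{it}\int\psi(x)\big(w^i_\eps(t,x)-1\big)dx\Big|\Big\}\les t^{1-\gamma}.
\end{equation}
Suppose the finite-dimensional distributions of $w^i_\eps$ converge. The bounded variables $\int\psi\,w^i_\eps(t,\cdot)$ then converge in law, since their mixed moments converge by Fubini's theorem. By \eqref{eq:recover}, so does $\int\psi V_\eps$, for every $\psi$. Together with tightness, this gives $V_\eps\Rightarrow W$ for some $W$.

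If the limit of $w^i_\eps$ is deterministic, \eqref{eq:recover} shows that $\langle W,\psi\rangle$ is deterministic. It has mean zero, because the variables $\int\psi V_\eps$ are centered and bounded in $L^2(\Omega)$. Hence $W=0$. \qed

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:energy}
Let $U$ be real and locally bounded, and let $u(t,x)=\E_B\{f(x+B_t)\exp(i\int_0^tU(x+B_s)ds)\}$ with $f\in\C_b(\R^d)$. Then $\partial_tu,\nabla u,\nabla^2u\in L^p_{loc}((0,\infty)\times\R^d)$ for all $p<\infty$, and $\partial_tu=\frac12\Delta u+iUu$. For every $0\leq\varphi\in\C_c^\infty((0,\infty)\times\R^d)$,
\[
\iint|\nabla u|^2\varphi\leq\|f\|_\infty^2\iint\big|\partial_t\varphi+\tfrac12\Delta\varphi\big|.
\]
\end{lemma}

\begin{proof}
By \cite[Proposition A.1]{GB16}, $u$ solves the equation in the sense of distributions. Since $|u|\leq\|f\|_\infty$, the term $Uu$ is locally bounded, and the interior $L^p$ estimates for the heat equation give the regularity. As $U$ is real, $(\partial_t-\frac12\Delta)|u|^2=-|\nabla u|^2$. Test this identity with $\varphi$.
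\end{proof}

\begin{lemma}\label{lem:var}
If $h$ is a real, centered, square integrable stationary field with spectral measure $\varrho_h$, then
\[
\E\E_B\Big\{\Big(\int_0^th(x+B_s)ds\Big)^2\Big\}=\int k_t(\xi)\varrho_h(d\xi),
\]
where $c_t(1+|\xi|^2)^{-1}\leq k_t(\xi)\leq\min(t^2,4t|\xi|^{-2})$ for some $c_t>0$.
\end{lemma}

\begin{proof}
Expanding the square gives $k_t(\xi)=\int_0^t\int_0^te^{-|\xi|^2|s-s'|/2}ds\,ds'$, and the bounds follow.
\end{proof}

\end{document}
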